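\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\locus}{locus}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\RatCurves}{RatCurves}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title{A dimension count for lines on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective contact manifold of dimension $2n+1$
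which is not a projectivized tangent bundle. By \cite{KPSW00} and
\cite{Dem02}, $X$ is Fano with $b_2(X)=1$, and unless it is a
projective space it is covered by contact lines. Kebekus proved that
the lines through a general point are smooth and that their tangents
span the contact distribution there \cite[prop.~3.3 and
thm.~4.4]{Keb01}. He deduced the uniqueness of the contact structure,
which LeBrun \cite{Leb95} had shown for twistor spaces. The recent
papers \cite{OAI26}, \cite{HLW26} and \cite{Fu26} prove that $X$ is
homogeneous, but all three take the spanning theorem as an input.

The proof in \cite{Keb01}, which is the only one we know in the
literature, has three steps. Bend-and-break and the Frobenius theorem
show that the lines through any point sweep out a Legendrian variety.
These varieties are then shown to define a finite morphism from $X$ to
its Chow variety. Finally, one moves the base point along the flow of
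a vector field perpendicular to all lines, and contradicts a formula
for the exterior derivative of the contact form.

We replace this argument by a dimension count. Along each line, the
positive part of the contact distribution is a Lagrangian subbundle.
Take $2n+1$ lines through a variable point $x$ and mark a point on
each. Since $2n+1$ ample divisors always meet, the marked points
depend on at least $(2n+1)(n+1)$ parameters. On the level of tangent
spaces, this forces the $2n+1$ Lagrangian subspaces at $x$ to have
zero intersection, and the theorem follows. No morphism to the Chow
variety, no bend-and-break, no Frobenius or Darboux theorem and no
flow is needed, and the exterior derivative of the contact form is
never computed.

Section~\ref{sec:defo} gives short proofs of the known facts that we
use. The rank of the positive part is found as in
\cite[lem.~3.5]{Keb01}. Its Lagrangian property is due to Wi\'sniewski
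\cite{Wis00}; see also \cite[sect.~2]{HLW26}. The double zero in
lemma~\ref{lem:zero} and the use of sections of the contact line
bundle in proposition~\ref{prop:smooth} are ideas of \cite{Keb01}.
Lemma~\ref{lem:free}(2) is part of the standard description of tangent
spaces to varieties of minimal rational tangents \cite{HM99}. What we
add is the count in section~\ref{sec:tuples}. The divisors used there
are the incidence divisors familiar from the classical construction of
Chow forms. Other divisors swept out by contact lines were studied in
\cite{Wis00} and \cite{Buc10}.

\section{Setup}
\label{sec:setup}

\subsection{Contact manifolds}

We fix a complex Fano manifold $X$ with $b_2(X)=1$, of dimension
$$
d:=2n+1,
$$
and a contact structure
$$
0\longrightarrow F\longrightarrow T_X
\stackrel{\theta}{\longrightarrow} L\longrightarrow 0.
$$
Thus $L$ is a line bundle, and the Lie bracket induces a
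non-degenerate skew pairing $F\otimes F\to L$. The symbol $\perp$
refers to this pairing. Taking determinants gives $-K_X=(n+1)L$, so
$L$ is ample. Since $b_2(X)=1$, every non-zero effective divisor on
$X$ is ample. The word ``general'' means ``in a dense Zariski-open
subset''.

\subsection{Parameter spaces}

From deformation theory we need the following
\cite[thm.~II.1.7 and prop.~II.3.4]{K96}. The tangent space of
$\Hom(\PP_1,X)$ at $f$ is $H^0(\PP_1,f^*T_X)$. For $c\in\PP_1$, the
evaluation $\ev_c:f\mapsto f(c)$ has tangent map $s\mapsto s(c)$. If
$H^1(\PP_1,f^*T_X)=0$, then $\Hom(\PP_1,X)$ is smooth at $f$.

We call $f$ \emph{free} if the global sections of $f^*T_X$ span one of
its fibers. The splitting of $f^*T_X$ into line bundles then has no
negative summand, so $f^*T_X$ is globally generated and its $H^1$
vanishes.

We also use generic smoothness: at a general point of an irreducible
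variety, the tangent map of a morphism has rank equal to the dimension
of the image. All subvarieties and fibers carry their reduced
structure.

\subsection{Lines}

As in \cite[sect.~2.3]{Keb01}, we are given an irreducible component
$H$ of the normalized space $\RatCurves^n(X)$ of rational curves whose
members have $L$-degree one and cover a dense subset of $X$. These
curves are called \emph{lines}. Such a component exists whenever
$X\not\cong\PP_{2n+1}$, by \cite{Mor79} and \cite[thm.~3.6]{Keb02};
this is needed only for corollary~\ref{cor:unique}.

A curve of degree one for an ample bundle cannot split, so $H$ is
compact \cite[prop.~II.2.14]{K96}. The set
$$
V:=\{(x,y)\in X\times X \mid \text{some line contains $x$ and $y$}\}
$$
is the image of a $\PP_1\times\PP_1$-bundle over $H$. It is therefore
closed and irreducible, and it contains the diagonal. Its fiber over
$x$ is the union $\locus(H_x)$ of the lines through $x$.

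Let $\cH$ be the irreducible component of $\Hom(\PP_1,X)$ which
consists of the parameterizations of lines. It is stable under the
automorphisms of $\PP_1$. A \emph{velocity} at $f\in\cH$ is a section
$s=\partial_t f_t|_{t=0}$ of $f^*T_X$, where $f_t$ is a holomorphic arc
in $\cH$ with $f_0=f$. A prime denotes the derivative with respect to
a local coordinate $z$ on $\PP_1$.

\begin{rem}
  \label{rem:free}
  If $f\in\cH$ is free, then $\cH$ is smooth at $f$ with tangent space
  $H^0(\PP_1,f^*T_X)$, and $\ev_0$ is a submersion there. So every
  section $s$ of $f^*T_X$ is a velocity, and if $s(0)=0$, then the arc
  can be chosen with $f_t(0)$ constant.
\end{rem}

For $f\in\cH$, the map $T_{\PP_1}\cong\cO(2)\to f^*L\cong\cO(1)$ is
zero, that is,
\begin{equation}
  \label{eq:integral}
  \theta(f')=0.
\end{equation}
Hence, for every $x\in X$,
$$
W_x:=\Span\{f'(0)\mid f\in\cH,\ f(0)=x\}
$$
is a subspace of $F|_x$. Our aim is to show that $W_x=F|_x$ for
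general $x$.

\section{Velocities of lines}
\label{sec:defo}

For $f\in\cH$, write $f^*F\cong\bigoplus_{j=1}^{2n}\cO(a_j)$, and let
$P_f\subset f^*F$ be the sum of the summands with $a_j\geq1$. Both
$P_f$ and $P_f(-1)$ are globally generated.

\begin{lem}
  \label{lem:lagrangian}
  The bundle $P_f$ has rank $n$, and $P_f^\perp=P_f$.
\end{lem}

\begin{proof}
  The pairing identifies $f^*F$ with $(f^*F)^*\otimes\cO(1)$. The list
  of the $a_j$ is thus invariant under $a\mapsto1-a$, so exactly $n$
  of them are positive. The map $P_f\otimes P_f\to\cO(1)$ is zero
  because all summands of its source have degree at least two.
\end{proof}

\begin{lem}
  \label{lem:zero}
  If a velocity $s$ at $f\in\cH$ vanishes at a point $c\in\PP_1$, then
  $s$ is a section of $P_f$.
\end{lem}

\begin{proof}
  Choose coordinates and a frame of $L$ near $f(c)$, and regard
  $\theta$ as a function $y\mapsto\theta_y$ with values in linear
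  forms. By~\eqref{eq:integral} we have $\theta_{f_t(c)}(f_t'(c))=0$
  for all small $t$. Differentiate at $t=0$. Since $s(c)=0$, the
  result is
  $$
  \theta_{f(c)}(s'(c))=0.
  $$
  Again because $s(c)=0$, the left side is the derivative at $c$ of
  $z\mapsto\theta_{f(z)}(s(z))$. So the section $\theta(s)$ of
  $f^*L\cong\cO(1)$ has a double zero, and vanishes identically. Thus
  $s$ is a section of $f^*F$ with a zero, and its components in the
  summands of degree $\leq0$ vanish.
\end{proof}

For free lines we can say more.

\begin{lem}
  \label{lem:free}
  Let $f\in\cH$ be free, and let $x=f(0)$.
  \begin{enumerate}
  \item Any section $s$ of $f^*T_X$ with $s(0)\in P_f|_0$ is a section
    of $P_f$.
  \item We have $P_f|_0\subset W_x$, and hence
    $W_x^\perp\subset P_f|_0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For (1), subtract a section of $P_f$ with the same value at $0$, and
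  apply remark~\ref{rem:free} and lemma~\ref{lem:zero}.

  For (2), let $u\in P_f|_0$. As $P_f(-1)$ is globally generated,
  $P_f$ has a section $s$ with $s(0)=0$ and $s'(0)=u$. By
  remark~\ref{rem:free}, $s$ is the velocity of an arc with
  $f_t(0)=x$. The vectors $f_t'(0)$ lie in the linear space $W_x$, and
  so does their derivative at $t=0$, which is $u$. The second
  inclusion follows from lemma~\ref{lem:lagrangian}.
\end{proof}

We will need two dimension estimates; compare \cite[sect.~2]{KPSW00}
and \cite[prop.~4.1]{Keb01}.

\begin{cor}
  \label{cor:dim}
  We have $\dim\locus(H_x)\leq n$ for every $x\in X$, and
  $\dim V\geq3n+1$.
\end{cor}

\begin{proof}
  The image of $\ev_\infty:\{f\in\cH\mid f(0)=x\}\to X$ contains
  $\locus(H_x)\setminus\{x\}$. At a smooth point $f$ of the source,
  the tangent map takes values in $P_f|_\infty$, by
  lemma~\ref{lem:zero}. Generic smoothness gives the first estimate.

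  Since $\ev_0:\cH\to X$ is onto, generic smoothness also yields a
  free $f\in\cH$. At this smooth point of $\cH$, the image of the
  tangent map of $(\ev_0,\ev_\infty):\cH\to V\subset X\times X$
  projects onto $T_X|_{f(0)}$. It contains $0\oplus P_f|_\infty$
  because $P_f(-1)$ is globally generated. Its dimension is therefore
  at least $(2n+1)+n$.
\end{proof}

The next result plays no part in the count. It ensures that each line
through a general point has a well-defined tangent there.

\begin{prop}
  \label{prop:smooth}
  All lines through a general point of $X$ are smooth.
\end{prop}

\begin{proof}
  A singular line has a parameterization $f\in\cH$ with
  $f(0)=f(\infty)$ or with $f'(0)=0$. Let $N$ be an irreducible
  component of the subset of $\cH$ defined by one of these two
  conditions, and suppose that the evaluation $N\times\PP_1\to X$ is
  dominant. We derive a contradiction.

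  Let $(f,c)\in N\times\PP_1$ be general. By generic smoothness, every
  vector in $T_X|_{f(c)}$ is the value at $c$ of a section
  $s+Tf(\xi)$, where $s\in T_N|_f$ and $\xi$ is a vector field on
  $\PP_1$. In particular $f$ is free, and any section $\sigma$ of
  $f^*T_X$ agrees at $c$ with some $s+Tf(\xi)$. By
  remark~\ref{rem:free}, lemma~\ref{lem:zero} and~\eqref{eq:integral},
  we then have $\theta(\sigma)=\theta(s)$. The sections
  $\theta(\sigma)$ have no common zero, so they fill the
  two-dimensional space $H^0(\PP_1,f^*L)$. Hence there is an
  $s\in T_N|_f$ such that $\theta(s)$ has a simple zero at $0$ and no
  other zero.

  If $N$ is of the first kind, then $s(0)=s(\infty)$, and $\theta(s)$
  vanishes at $\infty$ as well. If $N$ is of the second kind, then
  $f'(0)=0$ and $s'(0)=0$ in local coordinates, and
  $\theta_{f(z)}(s(z))$ has derivative zero at $0$. Both cases are
  absurd.
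\end{proof}

\section{Tuples of lines through a point}
\label{sec:tuples}

We now consider $d=\dim X$ lines at a time.

\begin{notation}
  Set
  $$
  M:=\{(f_1,\dots,f_d)\in\cH^d\mid f_1(0)=\dots=f_d(0)\},
  $$
  and let $G\subset X^d$ be the closure of the image of
  $$
  \Phi:M\to X^d,\qquad
  (f_1,\dots,f_d)\mapsto(f_1(\infty),\dots,f_d(\infty)).
  $$
  An automorphism of $\PP_1$ which fixes $0$ can send $\infty$ to any
  point other than $0$. Therefore $G$ contains $\locus(H_x)^d$ for
  every $x\in X$.
\end{notation}

The hypothesis $b_2(X)=1$ enters only through the following lemma.

\begin{lem}
  \label{lem:count}
  We have $\dim G\geq d(n+1)$.
\end{lem}

\begin{proof}
  Suppose not, and embed $X$ in a projective space. A general
  hyperplane, pulled back from one factor of $X^d$, cuts down the
  dimension of any given non-empty closed subset. So there are linear
  subspaces $\Lambda_1,\dots,\Lambda_d$ of codimension $n+1$ with
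  \begin{equation}
    \label{eq:miss}
    G\cap(\Lambda_1\times\dots\times\Lambda_d)=\emptyset.
  \end{equation}
  As $\dim X\geq n+1$, we can pick points $p_i\in X\cap\Lambda_i$.
  Condition~\eqref{eq:miss} is open, so we may replace the $\Lambda_i$
  by general subspaces of codimension $n+1$ through the $p_i$. Since
  $\dim\locus(H_{p_i})\leq n$, we then have
  $\Lambda_i\cap\locus(H_{p_i})=\{p_i\}$.

  Consider the first projection
  $$
  V\cap(X\times\Lambda_i)\longrightarrow
  D_i:=\{x\in X\mid\locus(H_x)\cap\Lambda_i\neq\emptyset\}.
  $$
  By corollary~\ref{cor:dim}, all components of the source have
  dimension at least $(3n+1)-(n+1)=2n$. The fiber over $p_i$ is the
  single point $(p_i,p_i)$. Hence the closed set $D_i$ has dimension
  at least $2n$. It thus contains a prime divisor, which is ample.

  On a projective variety of dimension $d$, any $d$ ample effective
  divisors have a common point. For $x\in D_1\cap\dots\cap D_d$, the
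  subset $\locus(H_x)^d$ of $G$ meets
  $\Lambda_1\times\dots\times\Lambda_d$, contrary to~\eqref{eq:miss}.
\end{proof}

The main theorem follows by comparing the ranks of two linear maps.

\begin{thm}[{\cite[thm.~4.4]{Keb01}}]
  \label{thm:main}
  For a general point $x\in X$, the tangents at $x$ to the lines of
  $H$ through $x$ span $F|_x$.
\end{thm}

\begin{proof}
  By proposition~\ref{prop:smooth}, the span in question is $W_x$.

  By lemma~\ref{lem:count} and generic smoothness, there is a
  non-empty smooth Zariski-open subset $M^0\subset M$ on which the
  tangent map of $\Phi$ has rank at least $d(n+1)$. Take any
  $(f_1,\dots,f_d)\in M^0$, let $T$ be the tangent space of $M^0$ at
  this point, and set $x:=f_1(0)$. The elements of $T$ are tuples
  $s=(s_1,\dots,s_d)$ of velocities with $s_1(0)=\dots=s_d(0)$. Define
  \begin{align*}
    \alpha&:T\to T_X|_x, & s&\mapsto s_1(0),\\
    \beta&:T\to\bigoplus_{i=1}^d\bigl(f_i^*T_X/P_{f_i}\bigr)|_\infty,
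    & s&\mapsto\bigl(s_i(\infty)\bmod P_{f_i}\bigr)_i.
  \end{align*}
  The map $\beta$ is the tangent map of $\Phi$, followed by the
  quotient by a subspace of dimension $dn$. So its rank is at least
  $d$. Lemma~\ref{lem:zero} gives $\ker\alpha\subset\ker\beta$.
  Consequently
  $$
  d\leq\rank\beta\leq\rank\alpha\leq d,
  $$
  which shows that $\alpha$ is surjective and that
  $\ker\alpha=\ker\beta$.

  Since $\alpha$ is surjective, all the $f_i$ are free. Let
  $v\in W_x^\perp$, and write $v=\alpha(s)$. By
  lemma~\ref{lem:free}(2), the vector $s_i(0)=v$ lies in $P_{f_i}|_0$
  for every $i$. By lemma~\ref{lem:free}(1), each $s_i$ is a section
  of $P_{f_i}$. Thus $s\in\ker\beta=\ker\alpha$, and $v=0$. This
  proves that $W_x=F|_x$.

  Finally, the surjection $\alpha$ is the tangent map of the morphism
  $M^0\to X$ which sends $(f_1,\dots,f_d)$ to $x$. This morphism is
  therefore dominant, and its image contains a dense Zariski-open
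  subset of $X$.
\end{proof}

Uniqueness of the contact structure is deduced as in \cite{Keb01}.

\begin{cor}
  \label{cor:unique}
  A Fano contact manifold $X\not\cong\PP_{2n+1}$ with $b_2(X)=1$
  carries only one contact structure.
\end{cor}

The remaining projective contact manifolds are $\PP_{2n+1}$ and the
projectivized tangent bundles. The contact structures on the latter
are described in \cite[sect.~2.6]{KPSW00}.

\begin{proof}
  Choose $H$ as in section~\ref{sec:setup}, and let $\tilde F$ be a
  second contact distribution, with quotient $\tilde L$. Since
  $(n+1)\tilde L=-K_X=(n+1)L$, the lines have $\tilde L$-degree one.
  So~\eqref{eq:integral} holds for the second structure too, and
  $W_x\subset\tilde F|_x$ for all $x$. By theorem~\ref{thm:main}, the
  subbundles $F$ and $\tilde F$ agree at a general point, and hence
  everywhere.
\end{proof}

\end{document}
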